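\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Comment}

\newcommand{\Abf}{\mathbf{A}}
\newcommand{\Qbf}{\mathbf{Q}}
\newcommand{\Rbf}{\mathbf{R}}
\newcommand{\Wbf}{\mathbf{W}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\Gcal}{\mathcal{G}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Ical}{\mathcal{I}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\Ycal}{\mathcal{Y}}
\newcommand{\Bbb}{\mathbb{B}}
\newcommand{\Ebb}{\mathbb{E}}
\newcommand{\Pbb}{\mathbb{P}}
\newcommand{\Rbb}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\cone}{\operatorname{cone}}
\newcommand{\conv}{\operatorname{conv}}

\title{The realization problem for nonparametric hidden Markov models:\\ characterization, sharp approximation and undecidability}
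\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The order of a stationary process is the smallest number of states of a hidden Markov model (HMM) that generates it. Spectral methods estimate a different quantity, its rank. The realization problem, which goes back to 1959, asks which processes of finite rank have a finite order. We prove three results on this problem. First, a stationary process on an arbitrary observation space is an HMM with a positive transition matrix if and only if it has finite rank and satisfies two mixing conditions. Restarting any process of finite rank at random times produces such an HMM. Secondly, $n$ observations of a process of rank $r$ can be reproduced, up to a small error in total variation, by an HMM with $O(n^{r-2})$ states, and this exponent is optimal. Finally, finiteness of the order is undecidable. This holds already in rank $10$, and also for binary processes arbitrarily close to coin tossing. As a consequence, there is no computable bound on the order, nor on the number of observations that an algorithm needs to find it.
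\end{abstract}

\section{Introduction}

\subsection{Context and motivation}

A hidden Markov model (HMM) describes observations $(Y_t)$ through an unobserved Markov chain $(X_t)$ with finitely many states. Given the chain, the observations are independent and the law of $Y_t$ depends only on $X_t$. The model is nonparametric when these conditional laws are unrestricted. The smallest number of states that can produce the law of $(Y_t)$ is its \emph{order}.

Leh\'ericy \cite{Leh19} constructed two strongly consistent estimators of the order of a nonparametric HMM. One minimizes a penalized least squares criterion over models with more and more states. The other counts the large singular values of a matrix of moments, and therefore estimates a rank. The two have the same target when the transition matrix is invertible and the emission densities are linearly independent.

Without this assumption, there are two distinct notions of size. The \emph{rank} of a stationary process is the dimension of the linear space spanned by the conditional laws of its future given its past. It is the quantity seen by spectral methods, and it never exceeds the order. However, a process of finite rank may have an infinite order. This raises three questions, which come before any estimation of the order.
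\begin{enumerate}
\item Which processes have a finite order?
\item How many hidden states are needed to account for $n$ observations of a process of rank $r$?
\item A process of finite rank on a finite alphabet is described by finitely many matrices, which spectral methods estimate. If these matrices are known exactly, can one tell whether the order is finite, or bound it?
\end{enumerate}
The first and third questions form the \emph{realization problem} for HMMs. The second is its approximate version.

\subsection{Related works}

The nonparametric theory of identifiability \cite{GCR16,AHL16} and of estimation \cite{Leh19} assumes that the observations come from an HMM with an invertible transition matrix. Spectral learning \cite{Jae00,HKZ12} estimates a linear representation of the process, which is not guaranteed to come from an HMM.

The realization problem has been studied for finite alphabets. Following Blackwell and Koopmans \cite{BK57}, Gilbert \cite{Gil59} proved that every HMM has finite rank and conjectured the converse. Dharmadhikari \cite{Dha63} and Fox and Rubin \cite{FR68} gave counterexamples. Heller \cite{Hel65}, building on \cite{Dha63}, proved that the order is finite exactly when the matrices of the process leave a suitable polyhedral cone invariant. This does not say when such a cone exists. For a single matrix, that question is settled by the theorem of Soittola \cite{Soi76}, see also \cite{ADFB96}.

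The closest positive results are those of Anderson and Vidyasagar. Anderson \cite{And99} constructs a realization, assuming that one exists and satisfies positivity conditions. Vidyasagar \cite{Vid11} surveys the problem and gives a sufficient condition, made of finite rank, two mixing properties and an additional technical hypothesis. We use an idea from \cite{ADFB96,And99}: a cone that is mapped into its own interior can be replaced by a polyhedral one. On the quantitative side, Fanizza, Lumbreras and Winter \cite{FLW24} bound from below the number of states needed for noisy versions of certain quantum processes.

It is undecidable whether given matrices assign a nonnegative value to every word, see for instance \cite{DE04}. This concerns whether the matrices define a process at all, and was used in \cite{DCC16} to separate classes of tensor networks. Zubia and Jansen \cite{ZJ26} study the complexity of deciding whether a given HMM is identifiable. Our reduction borrows the encoding of the infinite Post correspondence problem by contractions from work on invariants of programs \cite{FLO19}, see also \cite{BC03}. The use of squares to place states in convex position appears in \cite{Mon19}. To our knowledge, the decidability of the realization problem, for matrices known to define a stationary process, had not been settled.

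\subsection{Contribution}

Our first result is a necessary and sufficient condition, valid on any observation space and stated in terms of the observed law only (Theorem \ref{th_char}). It describes the HMMs with a positive transition matrix, which are the usual setting of the statistical theory. It also shows that every process of finite rank becomes an HMM when it is restarted at random times, however rare. On a finite alphabet, HMMs therefore contain an open dense subset of the processes of each given rank (Corollary \ref{cor_open}).

Our second result answers the second question: in the worst case, the number of states needed is of order $n^{r-2}$ (Theorem \ref{th_approx}). The upper bound is uniform over all observation spaces and requires no mixing.

Our third result is that the realization problem has no algorithmic solution (Theorems \ref{th_undec} and \ref{th_binary}). The processes used in the proof give positive probability to every word and regenerate after geometric times. Among them are HMMs of rank at most $10$, with positive transition matrices, whose order outgrows every computable function of the length of their description. This limits every algorithm that estimates the order (Corollary \ref{cor_sample}).

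Two questions are left open. We do not know the smallest rank for which the problem is undecidable. Our lower bound $n^{r-2}$ uses a continuous observation space, and we do not determine the exponent for a fixed finite alphabet.

\subsection{Outline of the paper}

Section \ref{sec_def} defines the order and the rank and lists the assumptions. Sections \ref{sec_char}, \ref{sec_approx} and \ref{sec_undec} treat the three questions in turn. All proofs are in Section \ref{sec_proofs}, which begins with the lemma that turns a polytope into an HMM.

\section{Definitions and assumptions}
\label{sec_def}

Our notation is as follows.
\begin{itemize}
\item $\Ycal$ is a standard Borel space, and $(Y_t)_{t\in\mathbb Z}$ is a stationary process on $\Ycal$ with law $\Pbb$. The law of $(Y_1,\dots,Y_n)$ is $\Pbb_n$.
\item A \emph{pattern} is a finite, possibly empty, sequence $u=(B_1,\dots,B_n)$ of measurable subsets of $\Ycal$. We write $p(u)=\Pbb(Y_1\in B_1,\dots,Y_n\in B_n)$, and $uv$ for the concatenation of $u$ and $v$. When $\Ycal$ is finite, words are viewed as patterns of singletons.
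\item $\|P-P'\|_{\rm TV}=\sup_B|P(B)-P'(B)|$.
\item $\conv(E)$ is the convex hull of $E$. For a convex set $E$, $\cone(E)=\{\lambda s:\lambda\ge0,\ s\in E\}$.
\end{itemize}

\subsection{Order and rank}

An HMM with $K$ states is given by an initial law $\pi$, a $K\times K$ transition matrix $\Qbf$ and $K$ emission distributions on $\Ycal$. It is stationary if $\pi\Qbf=\pi$. We call it \emph{positive} if it is stationary and all entries of $\Qbf$ are positive. Nothing is assumed about the emission distributions. The \emph{order} $K^*$ of $\Pbb$ is the smallest number of states of a stationary HMM whose observations have law $\Pbb$, and $K^*=\infty$ if there is none.

The \emph{rank} of $\Pbb$ is the dimension of the span of the functions $v\mapsto p(uv)$, where $u$ ranges over all patterns. For an HMM with $K$ states,
\begin{equation}
\label{eq_factor}
p(uv)=\sum_{x=1}^K\Pbb(u,\,X_0=x)\,\Pbb(v\mid X_0=x),
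\end{equation}
where $u$ ends at time $0$ and $v$ starts at time $1$. Hence the rank is at most $K^*$.

A \emph{representation} of dimension $r$ consists of a finite measure $\mu$ on $\Ycal$, a bounded measurable map $\Abf:\Ycal\to\Rbb^{r\times r}$, a row vector $\alpha$ and a column vector $\beta$ such that
\begin{equation}
\label{eq_norm}
\alpha\beta=1,\qquad \alpha\bar\Abf=\alpha,\qquad \bar\Abf\beta=\beta,\qquad\text{where }\bar\Abf=\int\Abf\,d\mu .
\end{equation}
It \emph{represents} $\Pbb$ if, for all $n$, the density of $\Pbb_n$ with respect to $\mu^{\otimes n}$ is
\begin{equation}
\label{eq_density}
\alpha\Abf(y_1)\cdots\Abf(y_n)\beta .
\end{equation}
In that case $\Pbb$ has rank at most $r$. The converse is recalled in Lemma \ref{lem_rep}. When $\Ycal$ is finite, a representation with rational entries for the counting measure is a finite description of $\Pbb$.

\subsection{Assumptions}

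We will use three properties of the observed process.
\begin{description}
\item[{[HR]}] The rank is finite.
\item[{[HL]}] There exists $c>0$ such that $p(uv)\ge c\,p(u)p(v)$ for all patterns $u$ and $v$.
\item[{[HM]}] For all patterns $u$ and $v$, placed so that $u$ ends at time $0$ and $v$ starts at time $n+1$,
\[
\big\|\operatorname{Cov}(\one_u,\one_v\mid Y_1,\dots,Y_n)\big\|_{L^\infty(\Pbb)}\longrightarrow0\qquad\text{as }n\to\infty .
\]
\end{description}
Assumption [HL] is a Doeblin condition on the observations. Assumption [HM] says that the past and the future are nearly independent given a long window. No rate of convergence is required, and no uniformity in $u$ and $v$.

For $\epsilon\in(0,1)$, the \emph{$\epsilon$-restart} of a stationary process is defined as follows. Cut $\mathbb Z$ between $t$ and $t+1$ with probability $\epsilon$, independently for each $t$. Then fill the resulting intervals with independent copies of the process.

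\section{Processes of finite order}
\label{sec_char}

\begin{theorem}
\label{th_char}
For a stationary process with law $\Pbb$, the following are equivalent.
\begin{enumerate}
\item[(i)] $\Pbb$ is the law of the observations of a positive HMM.
\item[(ii)] $\Pbb$ satisfies \textup{[HR]}, \textup{[HL]} and \textup{[HM]}.
\item[(iii)] $\Pbb$ is the $\epsilon$-restart of a stationary process of finite rank, for some $\epsilon\in(0,1)$.
\end{enumerate}
\end{theorem}
\begin{proof}
See Section \ref{sec_proof_char}.
\end{proof}

\begin{remark}
The process that is restarted in (iii) is arbitrary and may have an infinite order. Thus every counterexample to Gilbert's conjecture is destroyed by an arbitrarily small perturbation, which does not increase the rank.
\end{remark}

\begin{corollary}
\label{cor_open}
Let $\Ycal$ be finite. Consider the stationary processes of rank $r$ in which every letter has positive probability, with the topology of convergence of all word probabilities. The positive HMMs form an open dense subset of this space.
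\end{corollary}
\begin{proof}
See Section \ref{sec_proof_char}.
\end{proof}

\section{The number of states needed for $n$ observations}
\label{sec_approx}

The number of states in Theorem \ref{th_char} may grow without bound as $\epsilon\to0$. The next theorem determines how large it has to be when only $n$ observations must be reproduced.

\begin{theorem}
\label{th_approx}
For each $r\ge3$ there exist positive constants $C_r$, $c_r$ and $\delta_r$, depending only on $r$, such that the following holds for all $n\ge1$.
\begin{enumerate}
\item[(a)] Let $\Pbb$ be a stationary process of rank at most $r$, on any observation space, and let $\delta\in(0,1)$. There is a positive HMM of rank at most $r$, with at most $C_r(n/\delta^2)^{r-2}$ states, whose law $\Pbb'$ satisfies $\Pbb'_n\ge(1-\delta)\Pbb_n$. In particular $\|\Pbb_n-\Pbb'_n\|_{\rm TV}\le\delta$.
\item[(b)] There is a positive HMM of rank at most $r$, with law $\Pbb$, such that $\|\Pbb_n-\Pbb'_n\|_{\rm TV}\ge\delta_r$ for every HMM $\Pbb'$, stationary or not, with at most $c_rn^{r-2}$ states.
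\end{enumerate}
\end{theorem}
\begin{proof}
See Section \ref{sec_proof_approx}.
\end{proof}

\begin{remark}
Suppose that $\hat K$ is a lower confidence bound for the order, computed from $n$ observations, with coverage $1-\kappa$ under every HMM. By (a), under any process of rank $r$, it is at most $C_r(n/\delta^2)^{r-2}$ with probability at least $1-\kappa-\delta$. This holds even if the true order is infinite. By (b), the gap between rank and order is not a matter of exact equality of laws: it is visible at a fixed distance in total variation.
\end{remark}

\section{Undecidability}
\label{sec_undec}

An instance $\Ical$ of the \emph{infinite Post correspondence problem} is a list of pairs $(U_i,V_i)$ of nonempty words over $\{1,2\}$. A \emph{solution} is an infinite sequence of indices such that
\[
U_{i_1}U_{i_2}\cdots=V_{i_1}V_{i_2}\cdots .
\]
No algorithm decides whether a solution exists \cite{Ruo85}, even for instances with nine pairs \cite{HH06}. From now on, all instances have nine pairs. This number only affects the size of the alphabet in Theorem \ref{th_undec} and the dimension in Theorem \ref{th_binary}.

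\begin{theorem}
\label{th_undec}
From any instance $\Ical$ one can compute a rational representation of dimension $10$ of a stationary process $\Pbb_\Ical$ on $13$ letters, with the following properties.
\begin{enumerate}
\item[(a)] Every word has positive probability. At each step the process regenerates with probability $1/2$. The conditional probabilities of the next letter given two pasts that share their last $n$ letters differ by at most $2^{1-n}$, and \textup{[HM]} holds.
\item[(b)] If $\Ical$ has no solution, then $\Pbb_\Ical$ is the law of a positive HMM.
\item[(c)] If $\Ical$ has a solution, then $\Pbb_\Ical$ has an infinite order.
\end{enumerate}
Consequently, no algorithm decides whether a stationary process, given by a rational representation, has a finite order.
\end{theorem}
\begin{proof}
See Section \ref{sec_proof_undec}.
\end{proof}

In view of Theorem \ref{th_char}, the undecidable property in this family is [HL]. In case (c), some conditional probabilities come arbitrarily close to zero. The next theorem shows that small probabilities are not essential.

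\begin{theorem}
\label{th_binary}
Fix a rational $\eta\in(0,1/2)$. Finiteness of the order is undecidable for stationary binary processes that are given by a rational representation of dimension $112$ and satisfy
\[
\tfrac12\le\Pbb(Y_1=0\mid Y_0,Y_{-1},\dots)\le\tfrac12+\eta\qquad\text{almost surely.}
\]
\end{theorem}
\begin{proof}
See Section \ref{sec_proof_undec}.
\end{proof}

\begin{corollary}
\label{cor_sample}
Let $K^*(\Ical)$ be the order of $\Pbb_\Ical$.
\begin{enumerate}
\item[(a)] There is no computable function $K$ such that $K^*(\Ical)\le K(\Ical)$ whenever $K^*(\Ical)<\infty$.
\item[(b)] Let $\hat K_n=\hat K_n(Y_1,\dots,Y_n)$ be an integer-valued estimator computed by an algorithm. There is no computable function $N$ such that $\Pbb_\Ical(\hat K_{N(\Ical)}\ge K^*(\Ical))>1/2$ whenever $K^*(\Ical)<\infty$.
\end{enumerate}
\end{corollary}
\begin{proof}
Two representations of dimensions $K$ and $10$ that agree on all words of length less than $K+10$ agree on all words \cite{BR11}. So the inequality $K^*(\Ical)\le K$ expresses the solvability of a finite system of polynomial equations and inequalities. This is decidable by Tarski's theorem. A function as in (a) would therefore decide whether $K^*(\Ical)<\infty$, contradicting Theorem \ref{th_undec}.

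Given $N$ as in (b), the law of $\hat K_{N(\Ical)}$ under $\Pbb_\Ical$ can be computed exactly. The largest $K$ with $\Pbb_\Ical(\hat K_{N(\Ical)}\ge K)>1/2$ is then a function as in (a).
\end{proof}

\begin{remark}
The first paragraph of this proof shows that a finite order can always be certified in finite time. For the nonnegativity problem of \cite{DE04}, it is failure that can be certified. Hence nonnegativity has no many-one reduction to finiteness of the order, and Theorem \ref{th_undec} needs a separate argument.
\end{remark}

\section{Proofs}
\label{sec_proofs}

Given a representation, we write $\Hcal=\{s:s\beta=1\}$ for the hyperplane of normalized row vectors. Interiors are relative to $\Hcal$. Unless stated otherwise, $\Bbb$ is the closed Euclidean unit ball of $\{s:s\beta=0\}$.

\subsection{Main technical result}

The following lemma is a version of the cone construction of \cite{Dha63,Hel65}. It allows any observation space and produces a positive transition matrix.

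\begin{lemma}
\label{lem_main}
Let $(\mu,\Abf,\alpha,\beta)$ satisfy \eqref{eq_norm}. Let $\Pi\subset\Hcal$ be a polytope with $N$ vertices that contains $\alpha$, and let $I$ be a compact convex subset of the interior of $\Pi$. Assume that $\Pi\Abf(y)\subset\cone(I)$ for $\mu$-almost every $y$. Then the functions \eqref{eq_density} are the densities of a positive HMM with at most $N^2$ states.
\end{lemma}

\begin{proof}
Let $V$ be the matrix whose rows are the vertices of $\Pi$, so that $V\beta=\one$. Let $\bar s$ be their average. Since $I$ is compact and interior to $\Pi$, there is $\tau\in(0,1)$ such that $I\subset(1-\tau)\Pi+\tau\bar s$. The vertices of this smaller polytope are the rows of $RV$, where
\[
R_{lj}=(1-\tau)\one_{l=j}+\tau/N .
\]
The matrix $R$ is stochastic with positive entries.

Each row of $V\Abf(y)$ is a nonnegative combination of the rows of $RV$. Fixing a triangulation makes the coefficients measurable in $y$. Thus
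\[
V\Abf(y)=e(y)RV
\]
for a measurable matrix $e(y)\ge0$. Multiplying by $\beta$ and integrating shows that $E=\int e\,d\mu$ is stochastic. Write $\alpha=\lambda V$ with $\lambda$ a probability vector. Then
\[
\alpha\Abf(y_1)\cdots\Abf(y_n)\beta=\lambda\,e(y_1)R\,e(y_2)R\cdots e(y_n)\one .
\]
This is the density of the following HMM. Its states are the pairs $(i,l)$ with $E_{il}>0$, and its initial law is $\lambda_iE_{il}$. It moves from $(i,l)$ to $(j,k)$ with probability $R_{lj}E_{jk}>0$. The emission density of $(i,l)$ is $e_{il}/E_{il}$.

The observations are stationary because $\alpha\bar\Abf=\alpha$, and the hidden chain converges to its invariant law. Starting the chain from that law therefore leaves the law of the observations unchanged.
\end{proof}

To produce the polytope we use the theorem of Bronshtein and Ivanov \cite{BI75}. It states that a convex body in the unit ball of $\Rbb^d$ is within Hausdorff distance $\tau\in(0,1)$ of a polytope with at most $C_d\tau^{-(d-1)/2}$ vertices. Let $I$ be a compact convex set contained in a ball of radius $R\ge\rho$, and apply this theorem to $I+\frac\rho2\Bbb$ with accuracy $\rho/4$. We obtain a polytope $\Pi$ such that
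\begin{equation}
\label{eq_BI}
I+\tfrac\rho4\Bbb\subset\Pi\subset I+\rho\Bbb,\qquad\Pi\text{ has at most }C'_d(R/\rho)^{(d-1)/2}\text{ vertices.}
\end{equation}

\subsection{Minimal representations}

For a pattern $u=(B_1,\dots,B_n)$, let $\Abf_u=\int_{B_1}\Abf\,d\mu\cdots\int_{B_n}\Abf\,d\mu$.

\begin{lemma}
\label{lem_rep}
Let $\Pbb$ have rank $r<\infty$ and let $\mu=\Pbb_1$. Then $\Pbb$ has a representation of dimension $r$ in which the vectors $\alpha\Abf_u$ span the row vectors and the vectors $\Abf_v\beta$ span the column vectors.

Let $\Acal$ be the support of the law of $\Abf(Y_1)$, which is compact. Let $\Scal$ be the set of finite products of elements of $\Acal$, including $\Id$, and let
\[
D=\{s\in\Hcal:\ s\Wbf\beta\ge0\text{ for all }\Wbf\in\Scal\}.
\]
Then the following holds.
\begin{enumerate}
\item[(a)] $D$ is compact and convex, and contains $\alpha$. Moreover $D\Wbf\subset\cone(D)$ for all $\Wbf\in\Scal$, and $D\bar\Abf\subset D$.
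\item[(b)] There is a constant $C$ such that $|s\Wbf\beta|\le C|s|\,\alpha\Wbf\beta$ for all row vectors $s$ and all $\Wbf\in\Scal$. In particular, $\alpha$ is interior to $D$.
\end{enumerate}
\end{lemma}

\begin{proof}
Identify the span of the functions $p(u\,\cdot)$ with the space of row vectors. Let $\alpha$ be the function $p$, and let $\beta$ be the evaluation at the empty pattern. For a measurable set $B$, let $\Abf_B$ be the map $f\mapsto f(B\,\cdot)$. Then $\alpha\Abf_u=p(u\,\cdot)$ and $f\Abf_v\beta=f(v)$, which gives the two spanning properties.

The entries of $\Abf_B$ are fixed linear combinations of finitely many numbers $p(uBv)$, each of which lies in $[0,\mu(B)]$. So $B\mapsto\Abf_B$ is a matrix-valued measure with a bounded density $\Abf$ with respect to $\mu$. Formula \eqref{eq_density} follows by comparing measures on rectangles. The identities \eqref{eq_norm} follow from $p(\Ycal v)=p(v)$ and $p(u\Ycal)=p(u)$.

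We shall use the following remark several times. Under $\mu^{\otimes n}$, the support of the law of $(\Abf(y_1),\dots,\Abf(y_n))$ is $\Acal^n$. Hence a weak inequality between continuous functions of these matrices that holds almost everywhere holds on all of $\Acal^n$. In particular $\alpha\in D$.

(a) Let $s$ be a row vector with $s\Wbf\beta\ge0$ for all $\Wbf\in\Scal$. Then $s\Abf(y_1)\cdots\Abf(y_n)\beta$ is the density of a nonnegative measure of mass $s\beta$. So $0\le s\Abf_v\beta\le s\beta$ for every pattern $v$, and by spanning $|s|\le C's\beta$ for some constant $C'$. It follows that $D$ is bounded and that the set of all such $s$ is exactly $\cone(D)$. This closed convex cone is stable under $\Scal$, and hence under $\bar\Abf$. Finally $\bar\Abf$ preserves $\Hcal$.

(b) The function $\alpha\Abf(y_1)\cdots\Abf(y_j)\Wbf\beta$ is nonnegative almost everywhere and has integral $\alpha\Wbf\beta$. Therefore $0\le\alpha\Abf_u\Wbf\beta\le\alpha\Wbf\beta$ for every pattern $u$. Expanding $s$ in a basis of vectors $\alpha\Abf_u$ gives the inequality. It implies $\alpha+C^{-1}\Bbb\subset D$.
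\end{proof}

\subsection{Characterization proofs}
\label{sec_proof_char}

A process of rank $1$ is i.i.d., and all statements are then clear. We assume that the rank is at least $2$ whenever we use Lemma \ref{lem_rep}.

\paragraph{Proof of Theorem \ref{th_char}.}
\emph{(i) implies (iii).} For small $\epsilon$ we can write $\Qbf=(1-\epsilon)\Qbf'+\epsilon\one\pi$, where $\Qbf'$ is stochastic and $\pi\Qbf'=\pi$. Then $\Pbb$ is the $\epsilon$-restart of the stationary HMM with transition matrix $\Qbf'$ and the same emission distributions.

\medskip
\emph{(iii) implies (i).} Apply Lemma \ref{lem_rep} to the process that is restarted. Its $\epsilon$-restart is represented by $(\mu,\Abf\Rbf,\alpha,\beta)$, where $\Rbf=(1-\epsilon)\Id+\epsilon\beta\alpha$. Let $I=(1-\epsilon)D+\epsilon\alpha$. By Lemma \ref{lem_rep}(a), $D\Abf(y)\Rbf\subset\cone(I)$ for almost every $y$. By Lemma \ref{lem_rep}(b), $I+\rho\Bbb\subset D$ for some $\rho>0$. We conclude by \eqref{eq_BI} and Lemma \ref{lem_main}.

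\medskip
\emph{(i) implies (ii).} Assumption [HR] follows from \eqref{eq_factor}. Assumption [HL] holds with any $c>0$ such that $\Qbf\ge c\,\one\pi$ entrywise.

For [HM], condition on $Y_1,\dots,Y_n$. Then $X_0,\dots,X_{n+1}$ is a Markov chain whose transition probabilities are proportional to $\Qbf(x,x')h_t(x')$, for some functions $h_t\ge0$. Each row of such a transition matrix dominates $q\,h_t/\sum_{x'}h_t(x')$, where $q=\min\Qbf/\max\Qbf$. So each step contracts total variation by a factor $1-q$. The patterns $u$ and $v$ depend on this chain only through $X_0$ and $X_{n+1}$, respectively. Their conditional covariance is thus at most $(1-q)^{n+1}$ in absolute value.

\medskip
\emph{(ii) implies (i).} Take the representation of Lemma \ref{lem_rep}. Assumption [HL] is an inequality between measures on rectangles. It passes to the densities, and then to all of $\Scal$:
\begin{equation}
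\label{eq_HL}
\alpha\Wbf\Wbf'\beta\ge c\,(\alpha\Wbf\beta)(\alpha\Wbf'\beta),\qquad\Wbf,\Wbf'\in\Scal .
\end{equation}
Since $\mu=\Pbb_1$, we have $\alpha\Wbf\beta=1$ for $\Wbf\in\Acal$. By \eqref{eq_HL}, $\alpha\Wbf\beta\ge c^{n-1}$ for products of $n$ factors. In particular $\Pbb_n$ is equivalent to $\mu^{\otimes n}$. Define
\[
s_\Wbf=\frac{\alpha\Wbf}{\alpha\Wbf\beta}\in D,\qquad t_\Wbf=\frac{\Wbf\beta}{\alpha\Wbf\beta}.
\]
The vectors $t_\Wbf$ are bounded by Lemma \ref{lem_rep}(b). For $\Wbf=\Abf(y_1)\cdots\Abf(y_n)$, the conditional covariance in [HM] equals
\[
\alpha\Abf_u\Big(\frac{\Wbf}{\alpha\Wbf\beta}-t_\Wbf s_\Wbf\Big)\Abf_v\beta .
\]
Letting $u$ and $v$ run over finite spanning families, we get
\begin{equation}
\label{eq_rankone}
\sup\Big\|\frac{\Wbf}{\alpha\Wbf\beta}-t_\Wbf s_\Wbf\Big\|\longrightarrow0\qquad\text{as }n\to\infty,
\end{equation}
where the supremum is over all products of $n$ elements of $\Acal$.

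Let $S$ be the closure of $\{s_\Wbf:\Wbf\in\Scal\}$. It is compact and contains $\alpha$. By \eqref{eq_HL}, $s\,t_\Wbf\ge c$ for all $s\in S$ and $\Wbf\in\Scal$. Choose $\rho>0$ so small that $s\,t_\Wbf\ge c/2$ for all $s$ in $N_0=S+\rho\Bbb$. The maps
\[
T_\Wbf(s)=\frac{s\Wbf}{s\Wbf\beta}
\]
are then defined on $N_0$, and
\[
T_\Wbf(s)-s_\Wbf=\frac{1}{s\,t_\Wbf}\;s\Big(\frac{\Wbf}{\alpha\Wbf\beta}-t_\Wbf s_\Wbf\Big).
\]
By \eqref{eq_rankone}, there is $\ell\ge1$ such that $T_\Wbf(N_0)\subset S+\frac\rho2\Bbb$ for every product $\Wbf$ of $\ell$ factors.

We now pass from $\ell$ steps to one step. The set $\Omega=\{s\in\Hcal:s\Wbf\beta>0\text{ for all }\Wbf\in\Acal\}$ is open and convex, and $(\Wbf,s)\mapsto T_\Wbf(s)$ is continuous on $\Acal\times\Omega$. For $\eta\ge0$, set
\[
N_{j+1}=\bigcup_{\Wbf\in\Acal}T_\Wbf(N_j)+\eta\Bbb,\qquad 0\le j<\ell .
\]
For $\eta=0$, these are compact subsets of $\Omega$, and $N_\ell\subset S+\frac\rho2\Bbb$. By induction on $j$ and uniform continuity, $N_j$ is well defined for small $\eta$ and converges in Hausdorff distance as $\eta\to0$. So we can fix $\eta>0$ such that all $N_j$ are compact subsets of $\Omega$ and $N_\ell\subset N_0$. Let
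\[
N=N_0\cup\dots\cup N_{\ell-1},\qquad O=\conv(N),\qquad I=\conv\Big(\bigcup_{\Wbf\in\Acal}T_\Wbf(N)\Big).
\]
Then $I+\eta\Bbb\subset O\subset\Omega$, and $O\Wbf\subset\cone(I)$ for all $\Wbf\in\Acal$. Since $\alpha\in O$, we also have $\alpha=\alpha\bar\Abf\in I$. By \eqref{eq_BI}, there is a polytope with $I+\frac\eta4\Bbb\subset\Pi\subset O$, and Lemma \ref{lem_main} applies. \qed

\paragraph{Proof of Corollary \ref{cor_open}.}
The $\epsilon$-restart of $\Pbb$ converges to $\Pbb$ as $\epsilon\to0$. It has the same letter probabilities, and rank at most $r$. The rank is lower semicontinuous, so it equals $r$ for small $\epsilon$. Density now follows from Theorem \ref{th_char}.

For openness, let $\Pbb$ be a positive HMM. Choose words $u_1,\dots,u_r$ and $v_1,\dots,v_r$, with $v_1$ empty, such that $H=(p(u_iv_j))_{i,j}$ is invertible. In the coordinates $f\mapsto(f(v_j))_j$, and for the counting measure, the representation of Lemma \ref{lem_rep} is
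\[
\alpha=(p(v_j))_j,\qquad\beta=(1,0,\dots,0)^\top,\qquad\Abf(y)=H^{-1}\big(p(u_i\,y\,v_j)\big)_{i,j}.
\]
These formulas remain valid for all nearby processes of rank $r$, and depend continuously on the process. The proof that (ii) implies (i) gave $\Pi$ and $I$ such that $I+\frac\eta4\Bbb\subset\Pi$ and $\alpha\in I$. Moreover $s\Abf(y)\beta>0$ and $T_{\Abf(y)}(s)\in I$ for every vertex $s$ and every letter $y$. For nearby processes, the same $\Pi$ satisfies the hypotheses of Lemma \ref{lem_main} with $I+\frac\eta8\Bbb$ in place of $I$. \qed

\subsection{Approximation proofs}
\label{sec_proof_approx}

\paragraph{Proof of Theorem \ref{th_approx}(a).}
The bound increases with $r$, so we may assume that the rank is exactly $r\ge2$. Let $d=r-1$ and apply Lemma \ref{lem_rep}. By John's theorem \cite{Joh48}, we can choose the Euclidean structure of $\Hcal$ and a point $s_1$ so that
\[
s_1+\Bbb\subset D\subset s_1+d\,\Bbb .
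\]
We restart the process from a point that is well inside $D$. Set
\[
\eta=\frac\delta2,\qquad\epsilon=\frac\delta{2n},\qquad s_0=(1-\eta)\alpha+\eta s_1,\qquad\Rbf=(1-\epsilon)\Id+\epsilon\beta s_0,
\]
and
\[
\alpha'=\sum_{k\ge0}\epsilon(1-\epsilon)^k s_0\bar\Abf^k\in D .
\]
Then $\alpha'\bar\Abf\Rbf=\alpha'$, so $(\mu,\Abf\Rbf,\alpha',\beta)$ satisfies \eqref{eq_norm}.

Let $I=(1-\epsilon)D+\epsilon s_0$. We have $\alpha'\in I$, and $D\Abf(y)\Rbf\subset\cone(I)$ for almost every $y$. Since $s_0+\eta\Bbb\subset D$, we also have $I+\epsilon\eta\Bbb\subset D$. By \eqref{eq_BI} and Lemma \ref{lem_main}, this representation defines a positive HMM $\Pbb'$, of rank at most $r$. Its number of states is at most
\[
\Big(C'_d\,(d/\epsilon\eta)^{(d-1)/2}\Big)^2\le C_r\,(n/\delta^2)^{r-2}.
\]

Because $\alpha\bar\Abf=\alpha$, we can write $\alpha'=(1-\eta)\alpha+\eta s_2$ with $s_2\in D$. Expand $\alpha'$ and each factor $\Rbf$ in the density $\alpha'\Abf(y_1)\Rbf\cdots\Abf(y_n)\Rbf\beta$. Up to a positive coefficient, every term is almost everywhere a product of numbers $s\Wbf\beta$ with $s\in D$ and $\Wbf\in\Scal$, so it is nonnegative. One of the terms is $(1-\eta)(1-\epsilon)^n$ times the density of $\Pbb_n$. Hence $\Pbb'_n\ge(1-\delta)\Pbb_n$. \qed

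\paragraph{Proof of Theorem \ref{th_approx}(b).}
Let $d=r-1\ge2$, $k=\lfloor n/3\rfloor$ and $\gamma=1/(22d)$. We may assume that $k$ is large in terms of $d$, because the statement is empty when $c_rn^{r-2}<1$. We construct a process $\Pbb$ of rank at most $r$ whose law $\Pbb_n$ is at distance at least $\gamma/8$ from that of every HMM with at most $c\,k^{d-1}$ states, where $c$ depends only on $d$. By part (a), $\Pbb$ is within distance $\gamma/16$ of a positive HMM of rank at most $r$. The result then follows with $\delta_r=\gamma/16$.

\medskip
\emph{Step 1: the process.} Let $\Ycal$ be the disjoint union of the orthogonal group $O(d)$ and the sphere $S^{d-1}$. The process carries a unit vector $\xi$, which is uniformly distributed at stationarity. At each time, one of two things happens.
\begin{itemize}
\item With probability $1-1/k$, it emits a Haar-distributed matrix $g$, and $\xi$ becomes $g\xi$.
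\item With probability $1/k$, it emits a \emph{reading} $z\in S^{d-1}$, with density $1+\langle z,\xi\rangle$ with respect to the uniform law, and $\xi$ becomes $z$.
\end{itemize}
Both operations are linear in the row vector $(1,\xi^\top)$. The process is represented by $\Abf(g)=1\oplus g^\top$, $\Abf(z)=(1,z^\top)^\top(1,z^\top)$ and $\alpha=\beta^\top=(1,0,\dots,0)$. So its rank is at most $d+1=r$.

Index $3k$ consecutive observations by $-k+1,\dots,2k$, and define the following functions of them.
\begin{itemize}
\item If there is a reading in $[-k+1,0]$, let $\xi_0$ be the last one, multiplied in order by the matrices that follow it up to time $0$. Otherwise let $\xi_0=0$.
\item For $1\le t\le k$, let $G_t=Y_t$ if $Y_t\in O(d)$ and $G_t=0$ otherwise. Let $\xi_t=G_t\cdots G_1\xi_0$.
\item If the first reading in $[k+1,2k]$ occurs at time $\tau$, let $\zeta=(Y_{\tau-1}\cdots Y_{k+1})^\top Y_\tau$. If there is none, let $\zeta=0$.
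\end{itemize}
Let $T=\langle\zeta,\xi_k\rangle\in[-1,1]$. A reading has conditional mean $\xi/d$, so that
\[
\Ebb T=\frac1d\Big(1-\frac1k\Big)^k\Big(1-\Big(1-\frac1k\Big)^k\Big)^2\ge\frac{(1-e^{-1})^2}{4d}\ge2\gamma .
\]

\emph{Step 2: a good approximation must follow the vector.} Let $\Pbb'$ be an HMM with $K$ states such that $\|\Pbb_n-\Pbb'_n\|_{\rm TV}<\gamma/8$. Then $\Ebb'T\ge\gamma$. Define vectors in the unit ball by
\[
a_t(x)=\Ebb'[\xi_{t-1}\mid X_t=x],\qquad b_t(x)=\Ebb'[\xi_t\mid X_t=x],
\]
with the value $0$ at states of probability zero. Write $a_t=a_t(X_t)$ and $b_t=b_t(X_t)$. Let $\Gcal_t$ be generated by $(X_s)_{s\ge t}$ and $(Y_s)_{s>t}$, and let $\Gcal_t^-$ be generated by $\Gcal_t$ and $Y_t$. Then $\Gcal_t\subset\Gcal_t^-\subset\Gcal_{t-1}$.

By the Markov property, $b_t=\Ebb'[\xi_t\mid\Gcal_t]$ and $a_t=\Ebb'[\xi_{t-1}\mid\Gcal_t^-]$. Therefore $b_t=\Ebb'[G_ta_t\mid\Gcal_t]$ and $a_t=\Ebb'[b_{t-1}\mid\Gcal_t^-]$, which gives
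\[
\Ebb'|G_ta_t-b_t|^2\le\Ebb'|a_t|^2-\Ebb'|b_t|^2,\qquad\Ebb'|a_t-b_{t-1}|^2=\Ebb'|b_{t-1}|^2-\Ebb'|a_t|^2 .
\]
These bounds telescope. Hence the energy
\[
\mathcal E=\sum_{t=1}^k|G_ta_t-b_t|^2+\sum_{t=2}^k|a_t-b_{t-1}|^2
\]
has expectation at most $1$, and $\Pbb'(\mathcal E>4/\gamma)\le\gamma/4$.

Next, $M_t=\Ebb'[T\mid\Gcal_t^-]=\langle\zeta,G_k\cdots G_ta_t\rangle$ is a martingale as $t$ decreases from $k$ to $1$. It has mean at least $\gamma$, and $|M_t|\le|a_t|\le1$. Stopping it when it first falls below $\gamma/2$ shows that $\Pbb'(\min_tM_t\ge\gamma/2)\ge\gamma/2$. On this event, all $Y_1,\dots,Y_k$ are orthogonal matrices and all $|a_t|\ge\gamma/2$.

Let $\Bcal$ be the set of $(g_1,\dots,g_k)\in O(d)^k$ for which there exist states $x_1,\dots,x_k$ with $|a_t(x_t)|\ge\gamma/2$ for all $t$ and
\begin{equation}
\label{eq_energy}
\sum_{t=1}^k|g_ta_t(x_t)-b_t(x_t)|^2+\sum_{t=2}^k|a_t(x_t)-b_{t-1}(x_{t-1})|^2\le\frac4\gamma .
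\end{equation}
We have proved that $\Pbb'((Y_1,\dots,Y_k)\in\Bcal)\ge\gamma/4$.

\medskip
\emph{Step 3: few states cannot follow random rotations.} Under $\Pbb$, given that $Y_1,\dots,Y_k$ are matrices, they are independent and Haar-distributed. We bound the Haar measure of $\Bcal$.

Let $\Gamma$ be the set of points of the lattice $k^{-1/2}\mathbb Z^d$ with norm at most $2$. Round every $a_t(x)$ and $b_t(x)$ to a nearest lattice point, which moves it by at most $\frac12\sqrt{d/k}$. After rounding, the left side of \eqref{eq_energy} is at most $L=8/\gamma+4d$. For large $k$, the rounded vectors lie in $\Gamma$ and the rounded $a_t(x_t)$ have norm at least $\gamma/4$.

Define matrices indexed by $\Gamma$ as follows. Let $W_t(a,b)=1$ if $(a,b)$ is the rounding of $(a_t(x),b_t(x))$ for some $x$ with $|a_t(x)|\ge\gamma/2$, and $W_t(a,b)=0$ otherwise. Let $J(b,a)=e^{-k|a-b|^2}$. We use three bounds.
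\begin{itemize}
\item $W_t$ has at most $K$ nonzero entries, so its operator norm is at most $\sqrt K$.
\item $J$ is symmetric with row sums at most $C_1=\sum_{z\in\mathbb Z^d}e^{-|z|^2}$, so its operator norm is at most $C_1$.
\item If $|a|\ge\gamma/4$ and $g$ is Haar-distributed, then $ga$ is uniform on a sphere of radius at least $\gamma/4$. Hence $\Ebb e^{-k|ga-b|^2}\le C_2k^{-(d-1)/2}$ for all $b$, where $C_2$ depends only on $d$.
\end{itemize}
The indicator of $\Bcal$ is at most the sum, over all rounded paths, of $\exp(k(L-\text{energy}))$. Taking expectations, the Haar measure of $\Bcal$ is at most
\[
e^{kL}\big(C_2k^{-(d-1)/2}\big)^k\;\one^\top W_1JW_2J\cdots JW_k\one\;\le\;|\Gamma|\,\Big(e^LC_1C_2\sqrt K\,k^{-(d-1)/2}\Big)^k .
\]
Let $c=(2e^LC_1C_2)^{-2}$. If $K\le c\,k^{d-1}$, this is at most $|\Gamma|2^{-k}$. Since $|\Gamma|=O(k^{d/2})$, it is less than $\gamma/8$ for large $k$. Together with Step 2, this contradicts $\|\Pbb_n-\Pbb'_n\|_{\rm TV}<\gamma/8$. \qed

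\subsection{Undecidability proofs}
\label{sec_proof_undec}

Fix an instance $\Ical=((U_i,V_i))_{1\le i\le9}$. We first construct a function $F$ on words, and then build processes from it.

For a word $U=d_1\cdots d_m$ over $\{1,2\}$, let $|U|=m$ and $[U]=\sum_jd_j4^{-j}\in[0,2/3)$. Bounding the tails of these sums gives
\begin{align}
|[U]-[V]|&\le4^{-k}&&\text{if one word is a prefix of the other and }|U|,|V|\ge k,\label{eq_close}\\
|[U]-[V]|&\ge\tfrac13\,4^{-j}&&\text{if the two words first differ at position }j.\label{eq_far}
\end{align}

Let $\Sigma=\{1,\dots,9,\mathsf p,\mathsf q\}$. These eleven letters act on $z=(z_1,\dots,z_5)\in[0,1]^5$ by
\begin{align*}
i:\quad&z\mapsto\big([U_i]+4^{-|U_i|}z_1,\ [V_i]+4^{-|V_i|}z_2,\ z_3/16,\ z_4/2,\ z_5/2\big),\\
\mathsf p:\quad&z\mapsto(0,\ 0,\ 1,\ z_4/4,\ z_5/2),\\
\mathsf q:\quad&z\mapsto(0,\ 0,\ 1,\ z_4/2,\ z_5/4).
\end{align*}
For $w\in\Sigma^*$, let $z(w)$ be the point obtained from $(0,0,1,1,1)$ by applying the letters of $w$ from left to right. Define
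\[
F(w)=\tfrac14\big((z_1-z_2)^2+z_3+(z_4-z_5)^2\big)\Big|_{z=z(w)}\in(0,\tfrac34].
\]
Suppose that the longest suffix of $w$ containing neither $\mathsf p$ nor $\mathsf q$ is $i_k\cdots i_2i_1$. Then
\begin{equation}
\label{eq_state}
z_1(w)=[U_{i_1}\cdots U_{i_k}],\qquad z_2(w)=[V_{i_1}\cdots V_{i_k}],\qquad z_3(w)=16^{-k}.
\end{equation}

To make $F$ affine, we lift the state to $\Rbb^9$:
\[
x(w)=\big(z_1,\ z_2,\ z_1^2,\ z_1z_2,\ z_2^2,\ z_3,\ z_4^2,\ z_4z_5,\ z_5^2\big)\Big|_{z=z(w)}\in[0,1]^9 .
\]
Then $F(w)=f(x(w))$ and $x(w\sigma)=\psi_\sigma(x(w))$ for $\sigma\in\Sigma$, where $f$ and the $\psi_\sigma$ are affine maps with rational coefficients. For the supremum norm, $f$ is $\frac94$-Lipschitz and each $\psi_\sigma$ is a contraction of ratio $\frac12$. Indeed, in the linear part of $\psi_\sigma$, the rows of $z_1^2$, $z_1z_2$ and $z_2^2$ have absolute sum at most $2\cdot\frac23\cdot\frac14+\frac1{16}<\frac12$. All other rows have absolute sum at most $\frac14$.

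The \emph{nonnegative rank} of a matrix is the smallest inner dimension of a factorization into two nonnegative matrices. It is unchanged when rows and columns are multiplied by positive numbers. For a given size, the matrices of nonnegative rank at most $K$ form a closed set, because the factors can be normalized to stay bounded.

\begin{lemma}
\label{lem_dichotomy}
\begin{enumerate}
\item[(a)] Suppose that $\Ical$ has no solution. Then there are a polytope $\Pi\subset\Rbb^9$ and a compact convex subset $I$ of its interior such that $x(w)\in I$ for all $w$, $\psi_\sigma(\Pi)\subset I$ for all $\sigma$, and $0\le f\le1$ on $\Pi$.
\item[(b)] Suppose that $\Ical$ has a solution. Then the finite submatrices of $(F(ww'))_{w,w'\in\Sigma^*}$ have unbounded nonnegative rank.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Call $(i_1,\dots,i_k)$ \emph{consistent} if one of the words $U_{i_1}\cdots U_{i_k}$ and $V_{i_1}\cdots V_{i_k}$ is a prefix of the other. Consistent sequences form a finitely branching tree, and an infinite branch would be a solution. By K\"onig's lemma, there is $k_0$ such that no sequence of length $k_0$ is consistent.

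Let $m$ be the largest length of a word of $\Ical$, and let $k$ be as in \eqref{eq_state}. If $k<k_0$, then $z_3\ge16^{-k_0}$. If $k\ge k_0$, then $|z_1-z_2|\ge\frac134^{-mk_0}$ by \eqref{eq_far}. Hence $\inf_wF(w)>0$.

Let $C$ be the closed convex hull of the points $x(w)$, and let $\Bbb_\infty=[-1,1]^9$. On $C$, the function $f$ is bounded away from $0$ and $1$. So $0\le f\le1$ on $C+\rho\Bbb_\infty$ for some $\rho>0$. Since $\psi_\sigma(C)\subset C$, the contraction property gives
\[
\psi_\sigma(C+\rho\Bbb_\infty)\subset I:=C+\tfrac\rho2\Bbb_\infty .
\]
Any polytope lying between $C+\frac{3\rho}4\Bbb_\infty$ and $C+\rho\Bbb_\infty$ has the required properties.

(b) Let $(i_1,i_2,\dots)$ be a solution and let $w_k=i_k\cdots i_1$. For $j,l\ge1$, the definition of $F$ and \eqref{eq_state} give
\[
4F(\mathsf p^j\,\mathsf q^lw_k)=\Delta_k^2+16^{-k}+4^{-k-j-l}\,(2^{-j}-2^{-l})^2,
\]
where $\Delta_k=[U_{i_1}\cdots U_{i_k}]-[V_{i_1}\cdots V_{i_k}]$. By \eqref{eq_close}, $\Delta_k^2\le16^{-k}$. Therefore
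\[
4^{k+1+j+l}\,F(\mathsf p^j\,\mathsf q^lw_k)\longrightarrow M_{jl}:=(2^{-j}-2^{-l})^2\qquad\text{as }k\to\infty .
\]
Suppose that all finite submatrices have nonnegative rank at most $K$. Take the rows $\mathsf p^j$ and the columns $\mathsf q^lw_k$, rescale, and let $k\to\infty$. For every $N$, we get a factorization $(M_{jl})_{j,l\le N}=GH$ with $G,H\ge0$ and inner dimension $K$.

Since $M_{jj}=0$, column $j$ of $H$ vanishes on the support of row $j$ of $G$. If row $j'$ of $G$ has the same support as row $j$, then $M_{j'j}=0$, and so $j'=j$. The $N$ rows of $G$ thus have distinct supports, and $N\le2^K$. This fails for large $N$.
\end{proof}

\paragraph{Proof of Theorem \ref{th_undec}.}
Let $\Ycal=\Sigma\cup\{+,-\}$. Given the past, let $w\in\Sigma^*$ be the word emitted since the last sign. The next letter is drawn as follows:
\[
\text{each }\sigma\in\Sigma\text{ with probability }\tfrac1{22},\qquad+\text{ with probability }\tfrac12F(w),\qquad-\text{ with probability }\tfrac12(1-F(w)).
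\]
A sign occurs with probability $1/2$ at each step and erases the memory. So there is a unique stationary version $\Pbb_\Ical$.

To represent it, use row vectors $(1,x)\in\Rbb^{10}$ and $\beta=(1,0,\dots,0)^\top$. Let $s_0=(1,x(\emptyset))$, and define linear maps by
\[
(1,x)\Abf(\sigma)=\tfrac1{22}\,(1,\psi_\sigma(x)),\qquad(1,x)\Abf(+)=\tfrac12f(x)\,s_0,\qquad(1,x)\Abf(-)=\tfrac12(1-f(x))\,s_0 .
\]
The vector $\alpha$ is the stationary mean of $(1,x(w))$. Explicitly,
\[
\alpha=\tfrac12\,s_0\Big(\Id-\sum_{\sigma\in\Sigma}\Abf(\sigma)\Big)^{-1},
\]
where the sum has spectral radius $1/2$. All these entries are rational and computable from $\Ical$.

(a) Every word has positive probability because $0<F<1$. Two pasts that share their last $n$ letters lead to points $x(w)$ at distance at most $2^{-n}$. The conditional probability of any fixed future word is an affine function of $x(w)$. This gives [HM], and the Lipschitz constant of $f$ gives the bound $2^{1-n}$.

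(b) Identify $\Hcal$ with $\Rbb^9$, and take $\Pi$ and $I$ from Lemma \ref{lem_dichotomy}(a). Then $\alpha\in I$, and $\Pi\Abf(y)\subset\cone(I)$ for each of the thirteen letters. Lemma \ref{lem_main} gives a positive HMM.

(c) For $w,w'\in\Sigma^*$,
\[
p(-\,ww'\,+)=\tfrac12\,p(-)\,22^{-|w|}\,22^{-|w'|}\,F(ww').
\]
If the order were $K<\infty$, then by \eqref{eq_factor} every finite submatrix of $(F(ww'))$ would have nonnegative rank at most $K$. This contradicts Lemma \ref{lem_dichotomy}(b). \qed

\paragraph{Proof of Theorem \ref{th_binary}.}
Number the letters of $\Sigma$ as $\sigma_0,\dots,\sigma_{10}$, and encode $\sigma_j$ by the binary word $0^j1$. Write $\langle w\rangle$ for the encoding of $w\in\Sigma^*$. The binary process runs in cycles. Each cycle starts with $w=\emptyset$ and has two phases.
\begin{itemize}
\item In the first phase, it emits fair bits. Each time a block $0^j1$ with $j\le10$ is completed, $\sigma_j$ is appended to $w$. The phase ends as soon as eleven consecutive zeros have been emitted.
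\item In the second phase, it draws a hidden variable $Z\in\{0,1\}$ that equals $1$ with probability $F(w)$. It then emits independent bits, each equal to $0$ with probability $\frac12+\eta Z$. The first $1$ ends the cycle.
\end{itemize}
The cycles are i.i.d. and their lengths have geometric tails. We take the stationary version. It satisfies the stated bounds on the conditional probabilities.

A representation is obtained from one copy of the vector $(1,x(w))$ for each of the eleven possible numbers of trailing zeros in the first phase, and one coordinate for each value of $Z$. Its dimension is $112$ and its matrices are rational. The vector $\alpha$ is the normalized expected sum of the state over one cycle. This is a convergent geometric series of rational matrices, so $\alpha$ is rational and computable.

Suppose that $\Ical$ has no solution, and take $\Pi$ from Lemma \ref{lem_dichotomy}(a). We replace $x(w)$ by a random vertex of $\Pi$. At the start of a cycle, draw a vertex with mean $x(\emptyset)$. When $\sigma$ is appended to $w$, move from the vertex $s$ to a random vertex with mean $\psi_\sigma(s)$. At the end of the first phase, set $Z=1$ with probability $f(s)$. The bits of the first phase do not depend on the vertex, so the conditional mean of the vertex given these bits is $x(w)$. As $f$ is affine, the law of the bits is unchanged. They are now a function of a finite Markov chain, so the order is finite.

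Suppose that $\Ical$ has a solution. The word $u_0=1\,0^{11}\,1$ ends a cycle, whatever precedes it. Hence, for $w,w'\in\Sigma^*$ and $j\ge0$,
\[
p\big(u_0\langle w\rangle\langle w'\rangle0^{11+j}\big)=p(u_0)\,2^{-|\langle w\rangle|-|\langle w'\rangle|-11}\Big(F(ww')\,(\tfrac12+\eta)^j+(1-F(ww'))\,2^{-j}\Big).
\]
Divide by $(\frac12+\eta)^j$ and let $j\to\infty$. This shows that every finite submatrix of $(F(ww'))$ is a limit of rescaled submatrices of $(p(uv))$. By \eqref{eq_factor} and Lemma \ref{lem_dichotomy}(b), the order is infinite. \qed

\end{document}
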